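\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gotM}{\mathfrak{m}}
\newcommand{\gotN}{\mathfrak{n}}
\newcommand{\gotL}{\mathfrak{l}}
\newcommand{\Z}{\mathbb{Z}}


\begin{document}

\title[Products of ladder representations]{A divisibility argument for products of ladder representations of non-Archimedean $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich proved that width defines a filtration on the ring of representations of the $p$-adic groups $GL_n(F)$, and that a product of two ladder representations is multiplicity-free. We give short proofs of both theorems.

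The first is proved by counting particles on a line. The second is deduced from it, using the fact that all solvable linear systems over $\mathbb{F}_2$ with a given coefficient matrix have the same number of solutions.

We also give a short proof of Gurevich's decomposition rule in the smooth case.
\end{abstract}

\maketitle

\section{Introduction}
Fix a non-Archimedean local field $F$ and put $G_n=GL_n(F)$. Normalized parabolic induction, written $\times$, turns the sum over $n\geq0$ of the Grothendieck groups of smooth complex finite-length representations of $G_n$ into a commutative ring $\mathcal{R}$. The irreducible representations form a basis of this ring. \textit{We are concerned with the structure constants of that basis.}

In general these constants are known only through Kazhdan--Lusztig polynomials. More can be said for the \textit{ladder} representations of Lapid and M\'inguez \cite{LM14}. These are the irreducible representations supported on one supercuspidal line whose Langlands parameter is a list of segments with strictly increasing begin points and strictly increasing end points. Their Jacquet modules were computed by Ram \cite{Ram}, in the language of affine Hecke algebras, and by Kret and Lapid \cite{KL}.

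Starting from that computation, Gurevich \cite{Gur} proved two general theorems on products in $\mathcal{R}$. He also conjectured a decomposition rule for a product of two ladder representations, which he later established using quantum groups \cite{Gur2}. The purpose of this note is to simplify the proofs of the theorems of \cite{Gur}.

\subsection*{Results}
Let $\rho$ be an irreducible supercuspidal representation, and let $\pi$ be an irreducible representation supported on the line $\{\rho\otimes|\det|^x\}_{x\in\Z}$. The \textit{width} of $\pi$ is the least number of ladders into which its multisegment can be partitioned. Let $\mathcal{M}_k\subseteq\mathcal{R}$ be the $\Z$-span of all such $\pi$ of width at most $k$.

\begin{theorem}[{\cite[Theorem 1.1]{Gur}}]\label{main-1}
For all $i,j\geq0$ we have $\mathcal{M}_i\cdot\mathcal{M}_j\subseteq\mathcal{M}_{i+j}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Gur}}]\label{main-2}
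If $\pi_1,\pi_2$ are ladder representations, then every irreducible factor of $\pi_1\times\pi_2$ has multiplicity one.
\end{theorem}

We view the constituents of a minimal Jacquet module as words, and read a word as a motion of particles on $\Z$. In a product of $k$ ladder representations no site ever holds more than $k$ particles, whereas $r$ nested segments allow $r$ particles to meet. This gives Theorem \ref{main-1}.

By unitriangularity, it follows that a factor $\sigma$ of $\pi_1\times\pi_2$ is an integer combination of products of two ladder representations, all with the same begin and end points. Take any word of $\sigma$. Its multiplicity in each of these products counts the solutions of a linear system over $\mathbb{F}_2$, and the coefficient matrix does not depend on the product. So this multiplicity is $0$ or a fixed number $N$. The multiplicity of the word in $\sigma$ is then a positive multiple of $N$, while in $\pi_1\times\pi_2$ it is $N$. This gives Theorem \ref{main-2}. It also shows that distinct factors of $\pi_1\times\pi_2$ have no word in common.

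We use only standard properties of the Langlands classification, the Geometric Lemma, and the Kret--Lapid formula for a single ladder. All of these are inputs of \cite{Gur} as well.

The proof of Theorem \ref{main-2} in \cite[Section 5]{Gur} is different. It attaches an indicator representation to $\sigma$ and bounds its multiplicity by induction, using uniqueness of Whittaker functionals, a description of pairs of generic ladders, and a case analysis. None of these steps is needed here. Our proof of Theorem \ref{main-1} is closer to the original. We take from \cite[Section 4]{Gur} the reduction to products of ladders and the idea of making a nested chain consecutive in a co-standard module. Counting particles replaces the Kato modules and the two auxiliary invariants used there. It also detects empty segments, and so yields directly the refinement \cite[Corollary 4.13]{Gur}, which was proved there by Kazhdan--Lusztig theory. It is this refinement that the divisibility argument requires.

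The other closely related work is that of Rhoades and Skandera. They expanded a product of two minors in Temperley--Lieb immanants \cite{RS1}, identified these with Kazhdan--Lusztig immanants \cite{RS2} by a theorem of Fan and Green \cite{FG}, and studied products of more minors \cite{RS3}. Combined with the determinantal formula of \cite{LM14} and the Kazhdan--Lusztig description of $\mathcal{R}$, this offers another route, through much deeper inputs. The count in Lemma \ref{lem-parity} is a form of the familiar rule that a Temperley--Lieb diagram with $\ell$ loops has $0$ or $2^\ell$ colourings with a given boundary; see \cite{RS1,BS}. What appears to be new is its use for divisibility, which removes the need to identify the irreducible factors.

\subsection*{Paper structure}
Section \ref{sect-nota} states the standard facts that we use, and Section \ref{sect-tools} rewrites the Kret--Lapid formula in terms of particles. Theorems \ref{main-1} and \ref{main-2} are proved in Sections \ref{sect-wid} and \ref{sect-mulone}. Section \ref{sect-smooth} is a supplement, not needed for either theorem. It reproves the smooth case of the decomposition rule, \cite[Theorem 1.3]{Gur}.

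\section{Notation and preliminaries}\label{sect-nota}

\subsection{Generalities}
We write $[\pi]$ for the class of $\pi$ in $\mathcal{R}$, and $m(\sigma,\pi)$ for the multiplicity of an irreducible $\sigma$ in $\pi$. If $m(\sigma,\pi)>0$, we call $\sigma$ a \textit{factor} of $\pi$. Put $\nu=|\det|$.

A product of irreducible representations on different supercuspidal lines is irreducible \cite[Section 8]{Zel}, so Theorem \ref{main-2} needs proof only on a single line. We therefore fix an irreducible supercuspidal representation $\rho$ of $G_d$, and consider only representations supported on $\{\rho\nu^x\}_{x\in\Z}$.

\subsection{Langlands classification}
A \textit{segment} is a pair of integers $a\leq b$, written $[a,b)$, with \textit{begin point} $a$ and \textit{end point} $b$. It is denoted $[a,b-1]$ in \cite{Gur}. Let $L([a,b))$ be the irreducible quotient of $\rho\nu^a\times\cdots\times\rho\nu^{b-1}$. For an \textit{empty} segment $[a,a)$ this is the trivial representation of $G_0$. Empty segments at different points are regarded as different. Put
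\[
[a,b)\ll[a',b')\ \text{ if }a<a'\text{ and }b<b',\qquad
[a,b)\subseteq[a',b')\ \text{ if }a'\leq a\text{ and }b\leq b'.
\]
Any two segments are comparable under exactly one of these relations. In the second case we call them \textit{nested}.

A \textit{multisegment} $\gotM=\sum_i[a_i,b_i)$ is a finite formal sum of segments, its \textit{members}. The Langlands classification attaches to its non-empty members an irreducible representation $L(\gotM)$. A \textit{ladder} is a multisegment, possibly zero, no two of whose members are nested. The \textit{type} of $\gotM$ is the pair of functions on $\Z$
\[
\lambda(\gotM)=\sum_i\mathbbm{1}_{a_i},\qquad\mu(\gotM)=\sum_i\mathbbm{1}_{b_i}.
\]
There are finitely many multisegments of each type.

Write $\gotN>\gotM$ if $\gotN$ arises from $\gotM$ by one or more replacements
\begin{equation}\label{elem}
[a,b)+[a',b')\ \longrightarrow\ [a,b')+[a',b),\qquad a<a'\leq b<b'.
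\end{equation}
These are Zelevinsky's elementary operations, except that we keep an empty intersection. They preserve the type and increase the sum of the squares of the lengths, so $>$ is a strict partial order.

The following facts are standard; see \cite[Sections 7--9]{Zel}, and \cite{Tad,LM16} for the Langlands form.
\begin{enumerate}
\item[(L1)] If $\gotM=\Delta_1+\cdots+\Delta_k$ is numbered so that $\Delta_i\ll\Delta_j$ implies $i<j$, then $L(\gotM)$ embeds in $L(\Delta_1)\times\cdots\times L(\Delta_k)$. This product is irreducible if the $\Delta_i$ are pairwise nested.
\item[(L2)] If $\gotM=\gotM_1+\cdots+\gotM_k$, then $[L(\gotM_1)\times\cdots\times L(\gotM_k)]$ equals $[L(\gotM)]$ plus a sum, possibly with repetitions, of classes $[L(\gotN)]$ with $\gotN>\gotM$.
\end{enumerate}

\subsection{Shuffle lemma}
A \textit{word} is a finite sequence of integers $u=x_1\ldots x_n$. For a representation $\pi$ of $G_{nd}$, let $m(u,\pi)$ be the multiplicity of $\rho\nu^{x_1}\otimes\cdots\otimes\rho\nu^{x_n}$ in the normalized Jacquet module of $\pi$ with respect to $G_d\times\cdots\times G_d$. We call $u$ a \textit{word of $\pi$} if $m(u,\pi)>0$.

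By exactness, $m(u,\pi)$ is additive in $[\pi]$. Every irreducible representation has a word. The segment representation $L([a,b))$ has the single word $(b-1)(b-2)\ldots a$, with multiplicity one.

The Geometric Lemma \cite{BZ} gives
\begin{equation}\label{shuffle}
m(u,\pi_1\times\cdots\times\pi_k)=\sum_{I_1\sqcup\cdots\sqcup I_k=\{1,\ldots,n\}}\ \prod_{i=1}^k m(u|_{I_i},\pi_i),
\end{equation}
where $u|_I$ is the subword in the positions $I$. Frobenius reciprocity gives the following.
\begin{enumerate}
\item[(F)] If $\sigma,\tau_1,\ldots,\tau_k$ are irreducible, $\sigma$ embeds in $\tau_1\times\cdots\times\tau_k$, and $u_i$ is a word of $\tau_i$, then the concatenation $u_1\ldots u_k$ is a word of $\sigma$.
\end{enumerate}

\section{Main Tool}\label{sect-tools}

We read the letter $x$ as the instruction to move one particle from the site $x+1$ to the site $x$. Put $\alpha_x=\mathbbm{1}_x-\mathbbm{1}_{x+1}$.

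\begin{definition}
The trajectory of a word $x_1\ldots x_n$ from a function $h_0:\Z\to\Z$ is the sequence of functions $h_t=h_0+\alpha_{x_1}+\cdots+\alpha_{x_t}$, $0\leq t\leq n$.
\end{definition}

Thus $h_t(y)$ is the number of particles at the site $y$ at time $t$. The word of $L([a,b))$ carries one particle from $b$ to $a$.

\begin{proposition}[\cite{KL,Ram}]\label{prop-ladder}
Let $\gotL$ be a ladder. If the trajectory of $u$ from $\mu(\gotL)$ takes values in $\{0,1\}$ and ends at $\lambda(\gotL)$, then $m(u,L(\gotL))=1$. Otherwise $m(u,L(\gotL))=0$.
\end{proposition}
\begin{proof}
Let $[a_1,b_1)\ll\cdots\ll[a_k,b_k)$ be the members of $\gotL$. By \cite[Theorem 2.1]{KL}, the sum of the Jacquet modules of $L(\gotL)$ with respect to all two-block Levi subgroups has the class of
\[
\bigoplus_{\substack{c_1<\cdots<c_k\\ a_i\leq c_i\leq b_i}}L\Big(\sum_i[c_i,b_i)\Big)\otimes L\Big(\sum_i[a_i,c_i)\Big).
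\]
Empty members do not affect this formula: if $a_i=b_i$, then $c_i$ is forced and the inequalities $c_{i-1}<c_i<c_{i+1}$ are automatic.

The terms with a supercuspidal first factor are those in which a single end point has moved one step left, to a free site. By iteration, $m(u,L(\gotL))$ counts the ways to carry out $u$ so that the $i$-th particle goes from $b_i$ to $a_i$ and no two particles ever meet. There is at most one such way. Since particles that never meet keep their order, it exists exactly under the stated condition.
\end{proof}

\begin{corollary}\label{cor-bound}
Let $\gotL_1,\ldots,\gotL_k$ be ladders whose sum has type $(\lambda,\mu)$. The trajectory from $\mu$ of any word of $L(\gotL_1)\times\cdots\times L(\gotL_k)$ takes values in $\{0,\ldots,k\}$ and ends at $\lambda$.
\end{corollary}
\begin{proof}
By \eqref{shuffle}, the word splits into words of the $L(\gotL_i)$. Add their trajectories.
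\end{proof}

\section{Width invariant}\label{sect-wid}

\begin{proposition}\label{prop-width}
Let $\gotL_1,\ldots,\gotL_k$ be ladders, and let $\gotN$ have the same type as their sum. If $L(\gotN)$ is a factor of $L(\gotL_1)\times\cdots\times L(\gotL_k)$, then $\gotN$ is a sum of $k$ ladders.
\end{proposition}
\begin{proof}
Let $\Delta_1\subseteq\cdots\subseteq\Delta_r$ be a chain of members of $\gotN$, counted with multiplicity. We claim that $r\leq k$.

List the members of $\gotN$ in three groups: those that are $\ll$ some $\Delta_i$, then the chain, then the rest. Sort the first and third groups by begin point. Any member that is $\ll$ a member of the first two groups lies in the first, so (L1) applies to this list. Moreover, $L(\Delta_1)\times\cdots\times L(\Delta_r)$ is irreducible. By (F) and \eqref{shuffle}, we get a word of $L(\gotN)$ by concatenating the words of the first group, any shuffle of the words of the chain, and the words of the third group.

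Start from $\mu(\gotN)$, that is, with one particle at the end point of each member. The paths of the $r$ particles of the chain all contain the end point $y$ of $\Delta_1$. Choose the shuffle so that all of them reach $y$ before any of them leaves it. At that moment $y$ holds at least $r$ particles, so $r\leq k$ by Corollary \ref{cor-bound}.

We finish with Mirsky's argument \cite{Mir}. Order the members of $\gotN$ by inclusion, putting equal members in an arbitrary linear order. Label each member by the length of the longest chain ending in it. The labels lie in $\{1,\ldots,k\}$. Two members with the same label are not nested, so each label defines a ladder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $\pi=L(\gotL_1+\cdots+\gotL_i)$ and $\pi'=L(\gotL_{i+1}+\cdots+\gotL_{i+j})$, where the $\gotL_s$ are ladders. By (L2) and exactness of induction, a factor of $\pi\times\pi'$ is a factor of $L(\gotL_1)\times\cdots\times L(\gotL_{i+j})$. By (L2) again, it is $L(\gotN)$ for some $\gotN$ of the same type as $\sum_s\gotL_s$. By Proposition \ref{prop-width}, $\gotN$ is a sum of $i+j$ ladders. This remains true after its empty members are discarded.
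\end{proof}

\section{Multiplicity One}\label{sect-mulone}

Fix a type $(\lambda,\mu)$. Let $\mathcal{P}$ be the set of products $L(\gotL)\times L(\gotL')$, where $\gotL,\gotL'$ are ladders whose sum has this type.

\begin{lemma}\label{lem-span}
The class of any factor of an element of $\mathcal{P}$ is an integer combination of classes of elements of $\mathcal{P}$.
\end{lemma}
\begin{proof}
By (L2) and Proposition \ref{prop-width}, the factor is $L(\gotN)$, where $\gotN=\gotL+\gotL'$ is a sum of two ladders and has type $(\lambda,\mu)$. By (L2), $[L(\gotN)]$ equals $[L(\gotL)\times L(\gotL')]$ minus a sum of classes $[L(\gotN')]$ with $\gotN'>\gotN$. Each $L(\gotN')$ is again a factor of an element of $\mathcal{P}$, so we conclude by descending induction on $\gotN$.
\end{proof}

\begin{lemma}\label{lem-parity}
Let $u$ be a word of some element of $\mathcal{P}$. There is an integer $N>0$ such that $m(u,\Pi)\in\{0,N\}$ for all $\Pi\in\mathcal{P}$.
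\end{lemma}
\begin{proof}
Let $(h_t)$ be the trajectory of $u=x_1\ldots x_n$ from $\mu$. By Corollary \ref{cor-bound}, it takes values in $\{0,1,2\}$ and $h_n=\lambda$.

Let $\Pi=L(\gotL)\times L(\gotL')\in\mathcal{P}$. Encode a splitting of $u$ by $c\in\{0,1\}^n$, with $c_s=1$ when the $s$-th letter goes to $\gotL$, and put
\[
r_t=\mu(\gotL)+\sum_{s\leq t}c_s\alpha_{x_s}.
\]
By \eqref{shuffle} and Proposition \ref{prop-ladder}, $m(u,\Pi)$ is the number of $c$ such that
\begin{equation}\label{integral}
r_t\text{ and }h_t-r_t\text{ take values in }\{0,1\}\text{ for all }t,\qquad r_n=\lambda(\gotL).
\end{equation}
These conditions clearly imply the following congruences modulo $2$:
\begin{equation}\label{modtwo}
r_t(y)\equiv h_t(y)/2\ \text{ whenever }h_t(y)\text{ is even},\qquad r_n\equiv\lambda(\gotL).
\end{equation}

Conversely, assume \eqref{modtwo}. Fix $y$ and put $e_t=2r_t(y)-h_t(y)$. Then $|e_0|\leq1$ and $|e_t-e_{t-1}|\leq1$, while \eqref{modtwo} forbids $e_t=\pm2$. Hence $|e_t|\leq1$ for all $t$. The integers $r_t(y)$ and $h_t(y)-r_t(y)$ equal $(h_t(y)\pm e_t)/2$, so they lie in $\{0,1\}$. The congruence $r_n\equiv\lambda(\gotL)$ is then an equality, and \eqref{integral} holds.

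Thus $m(u,\Pi)$ is the number of solutions of \eqref{modtwo}, which is a system of linear equations in $c\in\mathbb{F}_2^n$. Its coefficient matrix depends only on $u$ and $\mu$, since $\gotL$ enters only through the constant terms. Take for $N$ the number of solutions of the homogeneous system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Choose the type so that $\Pi=\pi_1\times\pi_2$ lies in $\mathcal{P}$. Let $\sigma$ be a factor of $\Pi$, and let $u$ be any word of $\sigma$. Then $u$ is a word of $\Pi$, so $m(u,\Pi)=N$, with $N$ as in Lemma \ref{lem-parity}. By Lemma \ref{lem-span}, the positive integer $m(u,\sigma)$ is divisible by $N$. Summing over irreducible $\tau$, we get
\[
N=m(u,\Pi)=\sum_\tau m(\tau,\Pi)\,m(u,\tau)\ \geq\ m(\sigma,\Pi)\,N.
\]
Hence $m(\sigma,\Pi)=1$, and $u$ is a word of no other factor of $\Pi$.
\end{proof}

\begin{remark}
In Lemma \ref{lem-parity} it would not be enough to fix the supercuspidal support. The word $1010$ occurs once in $L([0,1)+[1,2))\times L([0,2))$ and twice in $L([0,2))\times L([0,2))$. This is why we fix the type and keep empty segments.
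\end{remark}

\section{Smooth multisegments}\label{sect-smooth}

Keep the type $(\lambda,\mu)$, and list its begin and end points as $\lambda_1\leq\cdots\leq\lambda_k$ and $\mu_1\leq\cdots\leq\mu_k$. Let $\sigma=L(\gotN)$ with $\gotN$ of this type. Write $\gotN=\sum_i\Delta_i$ with $\Delta_i=[\lambda_i,\mu_{w(i)})$, taking the longest possible $w\in S_k$. Then, for $i<j$, the segments $\Delta_i,\Delta_j$ are nested exactly when $w(i)>w(j)$. Let $\Gamma$ be the graph on $\{1,\ldots,k\}$ whose edges are these pairs.

Gurevich's \textit{indicator} of $\sigma$ is $\sigma_\otimes=\bigotimes_aL(\gotN_a)$, taken in increasing order of $a$, where $\gotN_a$ is the sum of the members of $\gotN$ with begin point $a$. Write $m(\sigma_\otimes,\pi)$ for its multiplicity in the appropriate Jacquet module of $\pi$. By (L1) and Frobenius reciprocity, $m(\sigma_\otimes,\sigma)\geq1$.

Put $M=L([\lambda_1,\mu_1))\times\cdots\times L([\lambda_k,\mu_k))$. Its factors are exactly the $L(\gotM)$ with $\gotM\geq\sum_j[\lambda_j,\mu_j)$; see \cite[Theorem 7.1]{Zel} and \cite{Tad}. Every $\gotM$ of type $(\lambda,\mu)$ satisfies this inequality, as one sees by undoing \eqref{elem} for as long as possible.

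We follow \cite[Section 8]{Gur} in deducing the rule from the next bound. The proof of the bound is a direct count, in place of the induction and Bruhat order arguments used there.

\begin{proposition}\label{prop-smooth}
If $w$ avoids the patterns $321$ and $3412$, then $m(\sigma_\otimes,M)\leq1$.
\end{proposition}
\begin{proof}
We first check the known fact (cf.\ \cite{Fan}) that $\Gamma$ is a forest. Suppose that $i$ is the least vertex of a cycle. Let $j<j'$ be its neighbours on the cycle, and let $i'$ be the other neighbour of $j$. Avoidance of $321$ forces $i<i'<j<j'$ and $w(j)<w(j')<w(i)<w(i')$, which is a $3412$ pattern.

In particular, no three $\lambda_i$ are equal. Among the pairs $\{i,i+1\}$ with $\lambda_i=\lambda_{i+1}$, let $p$ count those with $\Delta_{i+1}$ non-empty, and $q$ those with $\Delta_{i+1}$ empty. Let $u_i$ be the word of $L(\Delta_i)$, and put $u=u_1\ldots u_k$. For each of the $p$ pairs, $u_{i+1}$ is a non-empty suffix of $u_i$, so $u_iu_{i+1}$ occurs at least twice in $L(\Delta_i)\times L(\Delta_{i+1})$. By transitivity of Jacquet functors, $m(u,M)\geq2^p\,m(\sigma_\otimes,M)$. It remains to show that $m(u,M)\leq2^p$.

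By \eqref{shuffle}, $m(u,M)$ counts the ways to carry out $u$ with labelled particles, the label $j$ going from $\mu_j$ to $\lambda_j$. To describe these, let particles $P_1,\ldots,P_k$ cross $\Delta_1,\ldots,\Delta_k$ in turn, with $P_i$ initially labelled $w(i)$. Every labelled motion arises by allowing the moving particle $P_i$, just before each step, to exchange labels with another particle $P_j$ at its site. The earlier particles rest at sites $\leq\lambda_i$, so $j>i$ and the site is $\mu_{w(j)}$, with $\lambda_i<\mu_{w(j)}\leq\mu_{w(i)}$. Thus $\{i,j\}$ is an edge of $\Gamma$, and it determines the time of the exchange. So a labelled motion uses each edge at most once, and is determined by the set of edges it uses.

The $q$ pairs above are edges that are never used. Perform the exchanges along any subset of them at the very end. This produces $2^qm(u,M)$ distinct sets of edges. Each leads to a final labelling of $P_1,\ldots,P_k$ in which the label $j$ is at $\lambda_j$ for all $j$, and there are $2^{p+q}$ such labellings.

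Finally, the labelling determines the set of edges. Indeed, if the edges of a forest are multiplied as transpositions, in any order, then the cycles of the product are the vertex sets of its components. These vertex sets determine a subgraph of the forest $\Gamma$. Hence $2^qm(u,M)\leq2^{p+q}$.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.3]{Gur}}]
Let $\Pi\in\mathcal{P}$, and suppose that $w$ avoids $3412$. Then $m(\sigma,\Pi)=1$ if and only if $w$ avoids $321$ and $m(\sigma_\otimes,\Pi)=1$.
\end{corollary}
\begin{proof}
If $w$ contains $321$, then $\gotN$ has three pairwise nested members, so $m(\sigma,\Pi)=0$ by Proposition \ref{prop-width}. Otherwise, since $\sigma$ is a factor of $M$, Proposition \ref{prop-smooth} gives $m(\sigma_\otimes,\sigma)=1$ and $m(\sigma_\otimes,\tau)=0$ for every other factor $\tau$ of $M$. All factors of $\Pi$ are factors of $M$, so $m(\sigma_\otimes,\Pi)=m(\sigma,\Pi)$.
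\end{proof}

\end{document}
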